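\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fra}{\mathfrak a}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}
\title[Incidence stratifications via cyclic subspaces]
{Incidence stratifications on Hilbert schemes of surfaces, via cyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14E15, 14M15}
\keywords{Hilbert scheme, stratified blowup, normal crossings, Hessenberg form}

\begin{abstract}
A smooth curve on a smooth surface stratifies the Hilbert scheme of points of the surface by length of intersection. Ran proved that blowing up the strata, smallest first, gives a log resolution. We give a short proof, valid in any characteristic. Locally and up to smooth factors, the stratification is that of pairs (vector, matrix) by the dimension of the cyclic subspace. For such pairs, every stage of the blowup is a vector bundle over a flag variety.
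\end{abstract}
\maketitle

Let $X$ be a smooth surface and $X^{[\ell]}$ the Hilbert scheme of its subschemes of length $\ell$. By Fogarty's theorem \cite{fogarty}, $X^{[\ell]}$ is smooth of dimension $2\ell$. A smooth closed curve $Y\subset X$ determines the \emph{incidence stratification}
\[I^\ell_Y\subset I^{\ell-1}_Y\subset\dots\subset I^1_Y\subset X^{[\ell]},\]
in which $I^k_Y$ consists of the schemes $Z$ such that $Z\cap Y$ has length at least $k$. These loci are in general singular. Ran \cite[Theorem 3]{ran} showed that blowing them up in the order listed turns them into a divisor with normal crossings, and he applied this to deformations of Poisson structures (see also \cite{ran-poisson}).

Ran's proof, the only one known to us, degenerates a given ideal to a monomial one and deforms the resolution of that monomial ideal. This leads to a space of tuples of polynomials, depending on the ideal, whose blowups are followed chart by chart with the Euclidean algorithm. (A related blowup of a space of polynomials is studied in \cite{hls}.)

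The purpose of this note is to give a proof that needs none of these steps. A single model serves for all points of $X^{[\ell]}$: the space of pairs $(v,T)$, with $v$ a vector and $T$ a square matrix, stratified by the dimension of the span of $v,Tv,T^2v,\dots$. Each stage of its stratified blowup can be written down at once. The $r$-th stage records the first $r$ steps of a flag that puts $(v,T)$ in Hessenberg form, and the components of the final divisor are the zero loci of matrix entries. Apart from generalities, the only result we quote is Fogarty's.

Two ingredients are borrowed. The Hessenberg form of a pair $(v,T)$ is a standard test for controllability in linear systems theory; see e.g.\ \cite{paige}. The chart on the Hilbert scheme that we use, with syzygies as coordinates in the manner of Ellingsrud and Str{\o}mme \cite{es}, is the one from which Matviichuk, Pym and Schedler \cite{mps} obtain local normal forms for Poisson structures over $\mathbb C$. The idea of reducing local questions to this chart by taking products is also in \cite{mps}. We prove what we need about both ingredients. Our contribution is to identify the stratified blowup with the tower of Hessenberg flags.

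In \S\ref{model} we treat the model. In \S\ref{chart} we match it with an open set in the Hilbert scheme of the plane. In \S\ref{general} we move an arbitrary scheme into that open set by adding points, which proves the theorem.

The ground field $\kk$ is algebraically closed, of any characteristic.

\section{Vectors with small cyclic span}\label{model}

We first fix terminology. Let $H$ be a smooth variety with closed subschemes $\emptyset=I^{n+1}\subset I^n\subset\dots\subset I^1$. Put $H_0=H$, and let $H_{r+1}$ be the blowup of $H_r$ along the proper transform of $I^{n-r}$, that is, along the schematic closure of the preimage of $I^{n-r}\setminus I^{n-r+1}$. The \emph{stratified blowup} is $\pi\colon\hat H=H_n\to H$. The proper transform of $I^k$ becomes a divisor when it is blown up, and $\hat I^k$ denotes the proper transform of that divisor in $\hat H$. Call the stratification \emph{good} if:
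\begin{enumerate}
\item[(a)] for each $k$, the centre arising from $I^k$ is smooth of codimension $k$;
\item[(b)] the $\hat I^k$ are smooth divisors, and their sum has normal crossings;
\item[(c)] the scheme-theoretic preimages in $\hat H$ of $I^k$ and of $I^k_{\mathrm{red}}$ are both equal to $\sum_{j\ge k}(j-k+1)\hat I^j$.
\end{enumerate}
Blowups, schematic closures and reduced structures commute with smooth base change, and (a)--(c) can be checked on a smooth cover. So if $f\colon H'\to H$ is smooth, the pulled-back stratification is good if and only if the given one is good over the open set $f(H')$.

Now let $V=\kk^n$ and $B=V\times\End(V)$. For $(v,T)\in B$ form the $n\times n$ matrix
\[K=(v,\,Tv,\,\dots,\,T^{n-1}v),\]
and let $I^k\subset B$ be defined by the minors of $K$ of size $n-k+1$. Thus $(v,T)\in I^k$ if and only if $\kk[T]v$ has codimension at least $k$ in $V$.

\begin{prop}\label{model-prop}
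This stratification of $B$ is good.
\end{prop}

\begin{proof}
Let $B_0=B$. For $1\le r\le n$, let $B_r$ be the space of triples $(v,T,F_\bullet)$, where $0=F_0\subset F_1\subset\dots\subset F_r\subset V$ is a flag with $\dim F_i=i$ and
\[v\in F_1,\qquad TF_i\subset F_{i+1}\quad(1\le i<r).\]
Locally on the flag variety choose a frame $e_1,\dots,e_n$ of $V$ with $F_i=\langle e_1,\dots,e_i\rangle$ for $i\le r$. In this frame, the conditions say that the first $r$ columns of the matrix $(v,Te_1,\dots,Te_n)$ vanish below the diagonal. For example, when $n=4$ and $r=2$ the matrix is
\[\begin{pmatrix}
t_1&*&*&*&*\\ 0&t_2&*&*&*\\ 0&0&s_3&*&*\\ 0&0&s_4&*&*
\end{pmatrix}.\]
So $B_r$ is a vector bundle over the flag variety, with the remaining entries as fibre coordinates. Let $t_1,\dots,t_r$ be the first $r$ diagonal entries. For $r<n$, let $s=(s_{r+1},\dots,s_n)$ be column $r+1$ taken modulo $F_r$. The subbundles $D_i=\{t_i=0\}$ and $C_r=\{s=0\}$ do not depend on the frame.

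To lift a point of $B_r$ to $B_{r+1}$ is to choose a line $F_{r+1}/F_r\subset V/F_r$ containing $s$. Since the components of $s$ are coordinates, \emph{$B_{r+1}$ is the blowup of $B_r$ along $C_r$}. The exceptional divisor is $D_{r+1}$, and $D_i$ pulls back to $D_i$ for $i\le r$.

We claim that $C_r$ is the proper transform of $I^{n-r}$. From the shape of the matrix,
\begin{equation}\label{krylov}
\begin{aligned}
T^{i-1}v&\equiv t_1\cdots t_i\,e_i \pmod{F_{i-1}}\qquad(1\le i\le r),\\
T^rv&\equiv t_1\cdots t_r\,s \pmod{F_r}.
\end{aligned}
\end{equation}
The complement of $I^{n-r+1}$ is the locus where $v,\dots,T^{r-1}v$ are independent, so its preimage in $B_r$ is $\{t_1\cdots t_r\ne0\}$. On this open set the first $r$ columns of $K$ form a frame of $F_r$. The ideal of $(r+1)$-minors of $K$ is therefore generated by the components of the columns modulo $F_r$. This ideal contains the components of $s$, by \eqref{krylov}. They generate it, because modulo them $F_r$ contains $v$ and is $T$-stable. As $C_r\cap\{t_1\cdots t_r\ne0\}$ is dense in the smooth variety $C_r$, the claim follows.

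Hence $B_n$ is the stratified blowup and $\hat I^j=D_{n-j+1}$. This proves (a) and (b).

For (c), work on $B_n$ and put $m=n-k+1$. By \eqref{krylov}, $K$ is upper triangular with diagonal entries $d_i=t_1\cdots t_i$. Modulo $t_j$, the space $F_{j-1}$ contains $v$ and is $T$-stable, so $t_j$ divides rows $j,\dots,n$ of $K$. Thus $d_i$ divides row $i$. It follows that every $m$-minor is a multiple of the upper left one,
\[d_1\cdots d_m=t_1^m\,t_2^{m-1}\cdots t_m,\]
whose divisor is $\sum_{j\ge k}(j-k+1)\hat I^j$.

It remains to see that any function vanishing on the set $I^k$ also pulls back to a multiple of this monomial. It suffices to check this at a general point of each $D_i$. There $T$ has distinct eigenvalues, because $D_i$ is irreducible and contains points with $v=0$ and $T$ any diagonal matrix. But $I^k$ is reduced wherever $T$ has distinct eigenvalues. Indeed, \'etale locally we may write $v=(v_1,\dots,v_n)$ in an eigenbasis of $T$. Then $K$ is $\operatorname{diag}(v_1,\dots,v_n)$ times an invertible Vandermonde matrix, so the ideal of $I^k$ is generated by squarefree monomials in the coordinates $v_i$.
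\end{proof}

\section{Near a power of the maximal ideal}\label{chart}

For any pair $(X,Y)$, we give $I^k_Y$ the scheme structure defined by the Fitting ideal $\Fitt_{k-1}$ of $\cO_{Z\cap Y}$. Here $Z$ is the universal subscheme, and $\cO_{Z\cap Y}$ is regarded as a coherent sheaf on the Hilbert scheme. For a presentation with $n$ generators, this is the ideal of minors of size $n-k+1$.

In this section $X=\A^2$ and $Y=\{y=0\}$. Let $L=n(n+1)/2$. Let $U\subset X^{[L]}$ be the open set of schemes $Z$ for which the polynomials of degree $<n$ map isomorphically onto $\cO_Z$. It is a neighbourhood of the ideal $(x,y)^n$.

\begin{prop}\label{chart-prop}
There is an \'etale map $\varphi\colon U\to B$ such that $\varphi^{-1}(I^k)=I^k_Y\cap U$ as schemes, for $k=1,\dots,n$.
\end{prop}

\begin{proof}
A map $\Spec R\to U$ is an ideal $\fra\subset R[x,y]$ with $R[x,y]=\fra\oplus R[x,y]_{<n}$. Such an ideal contains unique elements
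\[g_i=x^{n-i}y^i+(\text{terms of degree}<n),\qquad i=0,\dots,n.\]
They generate $\fra$, since modulo them every polynomial reduces to one of degree $<n$. They also form an $R$-basis for the elements of $\fra$ of degree $\le n$. So there are unique $v_i,T_{ij}\in R$ with
\begin{equation}\label{syz}
xg_i-yg_{i-1}=v_i\,g_0+\sum_{j=1}^nT_{ij}\,g_j,\qquad i=1,\dots,n.
\end{equation}
Define $\varphi(\fra)=(v,T)$.

Suppose two distinct ideals give the same $(v,T)$. The differences $w_i=g_i-g_i'$ satisfy \eqref{syz}, and their maximal degree $d$ is less than $n$. Their parts $\bar w_i$ of degree $d$ satisfy $x\bar w_i=y\bar w_{i-1}$, so $x^i\bar w_i=y^i\bar w_0$. Taking $i=n>d$ gives $\bar w_0=0$. Then all $\bar w_i$ vanish, a contradiction. So $\varphi$ is injective on $R$-points for every $R$, and in particular on tangent spaces. As $U$ and $B$ are both smooth of dimension $n(n+1)$, the map $\varphi$ is \'etale.

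Now set $y=0$. Then $g_0$ becomes a monic polynomial $h=x^n+c_1x^{n-1}+\dots+c_n$. The column $(g_1,\dots,g_n)$ becomes $q=q_0x^{n-1}+\dots+q_{n-1}$ with $q_j\in R^n$, and \eqref{syz} reads
\[xq=hv+Tq.\]
This equation shows that the $R$-span of the entries of $q$ is already an ideal in $R[x]/(h)\cong R^n$. Hence the matrix $(q_0,\dots,q_{n-1})$, with its rows as relations, presents the $R$-module $\cO_{Z\cap Y}=R[x]/(h,q)$. Comparing coefficients in the same equation gives
\[q_0=v,\qquad q_j=Tq_{j-1}+c_jv\quad(1\le j<n).\]
So this matrix is $K$ times a unipotent triangular matrix, and the two have the same ideals of minors.
\end{proof}

\section{Arbitrary subschemes: the main theorem}\label{general}

We can now prove Ran's theorem, with the multiplicities of the total transforms made explicit.

\begin{thm}\label{main}
Let $Y$ be a smooth closed curve on a smooth surface $X$. The stratified blowup of the incidence stratification of $X^{[\ell]}$ is smooth. The proper transforms $\hat I^1_Y,\dots,\hat I^\ell_Y$ are smooth divisors whose sum has normal crossings, and the total transform of $I^k_Y$ is the divisor
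\[\hat I^k_Y+2\hat I^{k+1}_Y+\dots+(\ell-k+1)\hat I^\ell_Y.\]
In particular, the reduced total transform is $\hat I^k_Y+\dots+\hat I^\ell_Y$.
\end{thm}

\begin{proof}
We show that the stratification is good near any given $z\in X^{[\ell]}$. We use two standard facts, which hold because the deformations of a finite subscheme depend only on the formal neighbourhoods of its points. First, if an \'etale map of surfaces is injective on the support of a finite subscheme, it induces an \'etale map of Hilbert schemes near that subscheme. Second, taking unions gives an \'etale map to $X^{[a+b]}$ from the open set of disjoint pairs in $X^{[a]}\times X^{[b]}$.

Each point $p$ of $z$ has a neighbourhood $X_p$ with an \'etale map to $\A^2$ under which $Y\cap X_p$ is the preimage of the $x$-axis. After translations in $x$, the points $p$ have distinct images. Apply the first fact to the maps $X\leftarrow\coprod X_p\to\A^2$. The induced maps preserve $\cO_{Z\cap Y}$, and hence the stratifications. So we may assume $X=\A^2$ and $Y=\{y=0\}$.

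Take $n=\ell$ in \S\ref{chart}. The polynomials of degree $<\ell$ map onto $\cO_z$, because the image of those of degree $\le d$ grows strictly with $d$ until it is all of $\cO_z$. If some $f\neq0$ of degree $<\ell$ vanishes on $z$, add to $z$ a point outside $Y\cup\{f=0\}$. The polynomials of degree $<\ell$ still map onto the enlarged scheme, and the dimension of the kernel drops by one. Repeating this, we find a set $w$ of $L-\ell$ points, disjoint from $Y$ and from $z$, with $z\sqcup w\in U$.

A small neighbourhood $W$ of $(z,w)$ in $X^{[\ell]}\times(X\setminus Y)^{[L-\ell]}$ now has smooth maps
\[X^{[\ell]}\xleftarrow{\ \text{projection}\ }W\xrightarrow{\ \text{union}\ }U\xrightarrow{\ \varphi\ }B.\]
Points off $Y$ do not affect $\cO_{Z\cap Y}$. So, by Proposition \ref{chart-prop}, the stratifications of $X^{[\ell]}$ and of $B$ have the same pullback to $W$. That of $B$ is good by Proposition \ref{model-prop}. Hence that of $X^{[\ell]}$ is good near $z$.
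\end{proof}

\begin{remarks}
(i) The theorem holds verbatim for any scheme structures on the $I^k_Y$ lying between the reduced ones and the Fitting ones. The centres are unchanged because $I^k_Y\setminus I^{k+1}_Y$ is reduced, by (a). The total transforms are unchanged by (c). This covers the structure used in \cite[\S3]{ran}, namely the image of the scheme of flags $Z'\subset Z$ with $Z'\in Y^{[k]}$. Indeed, on that scheme $\cO_{Z\cap Y}$ has the locally free quotient $\cO_{Z'}$ of rank $k$, so its ideal $\Fitt_{k-1}$ vanishes.

(ii) In \cite{ran} the total transform is written without multiplicities, and is to be read as the reduced one. Already for $\ell=2$, the divisor $I^1_Y$ is double along $I^2_Y$.

(iii) The proof is local and makes no use of quasi-projectivity. It applies to complex analytic surfaces and their Douady spaces, with local isomorphisms in place of \'etale maps.
\end{remarks}

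For the application to Poisson structures we refer to \cite[Corollary 5]{ran}. In that setting $I^1_Y$ is an anticanonical divisor. The multiplicities found above show that its reduced total transform is again anticanonical, as a special case of the following.

\begin{cor}
For any $(X,Y)$, the stratified blowup $\pi\colon\hat H\to H=X^{[\ell]}$ satisfies
\[K_{\hat H}+\hat I^1_Y+\dots+\hat I^\ell_Y=\pi^*(K_H+I^1_Y).\]
\end{cor}

\begin{proof}
The centre arising from $I^j_Y$ is smooth of codimension $j$, and none of its components lies in an earlier exceptional divisor. Hence $K_{\hat H}=\pi^*K_H+\sum(j-1)\hat I^j_Y$. By Theorem \ref{main}, $\pi^*I^1_Y=\sum j\,\hat I^j_Y$.
\end{proof}

\end{document}
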